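# An elementary proof of Soloviev's restriction theorem for carrier cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that a continuous functional on $S^0$, the Fourier transform of the Schwartz space $\mathcal D$, has the same carrier cones as its restrictions to the Gelfand–Shilov spaces $S^0_\alpha$ and $S^0_a$. His proof uses a special construction of plurisubharmonic weights, Hörmander's $L^2$-estimates and Grothendieck's open mapping theorem. We replace all three by one explicit convolution operator, which we estimate by the residue theorem in one variable. The proof is self-contained and treats $S^0_\alpha$ and $S^0_a$ together.

## 1. The theorem

Write $z=x+iy\in\mathbb C^d$, and let $|\cdot|$ be the maximum norm on $\mathbb R^d$. For an open cone $U\subset\mathbb R^d$, possibly empty, put $\delta_U(x)=\operatorname{dist}(x,U\cup\{0\})$. For cones, $V\Subset U$ means $\overline V\setminus\{0\}\subset U$.

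A *weight* is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ such that, for some $C,H\ge1$,
$$
(1+s)\,w(s)\le C\,w(Hs)\qquad(s\ge0).\tag{1}
$$
The main example is $w(s)=\exp(s^{1/\alpha})$ with $\alpha>1$.

For an entire function $f$ on $\mathbb C^d$, and for $A,B>0$ and $N=0,1,2,\dots$, set
$$
\|f\|_{U,B,N}=\sup_z|f(z)|\,(1+|x|)^N e^{-B\delta_U(x)-B|y|},
$$
$$
\|f\|^w_{U,A,B}=\sup_z|f(z)|\,w(|x|/A)\,e^{-B\delta_U(x)-B|y|}.
$$
Let $E(U,B)$ be the space defined by the norms $\|\cdot\|_{U,B,N}$, $N\ge 0$, and let $E_w(U,A,B)$ be the space defined by the norm $\|\cdot\|^w_{U,A,B}$. For a closed cone $K$, form the locally convex inductive limits
$$
S^0(K)=\bigcup_{U\Supset K,\;B>0}E(U,B),\qquad
S^0_w(K)=\bigcup_{U\Supset K,\;A,B>0}E_w(U,A,B).
$$
A linear functional on such a limit is continuous exactly when it is continuous on each space of the union. Put $S^0=S^0(\mathbb R^d)$ and $S^0_w=S^0_w(\mathbb R^d)$.

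These are the spaces of [S3], in their supremum-norm form. They do not depend on the norm chosen on $\mathbb R^d$. A continuous functional on $S^0$ (respectively $S^0_w$) is *carried by* $K$ if it extends continuously to $S^0(K)$ (respectively $S^0_w(K)$).

**Theorem.** *Let $w$ be a weight with $S^0_w\ne\{0\}$, let $K\subset\mathbb R^d$ be a closed cone, and let $v$ be a continuous linear functional on $S^0$. Then $v$ is carried by $K$ if and only if its restriction to $S^0_w$ is carried by $K$.*

For $w(s)=\exp(s^{1/\alpha})$ we have $S^0_w=S^0_\alpha$, and this is the main theorem of Soloviev's paper [S3, Theorem 1]. For $w(s)=\sup_\nu s^\nu/a_\nu$ it is his generalization to the spaces $S^0_a$ [S3, Theorem 3]; see Section 4.

## 2. Previous work and what is new

The difficulty lies in the decomposition
$$
S^0(K)=S^0+S^0_w(K)
$$
and in the continuity of the functional defined by means of it.

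The only earlier proof I know is Soloviev's [S3, §§3–4]. He splits $f$ with a smooth cutoff and restores analyticity by solving a $\bar\partial$-system with Hörmander's $L^2$-estimates. This needs a plurisubharmonic weight adapted to $f$, which he builds by taking two successive upper envelopes. The resulting decomposition is not given by a linear operator, and continuity is obtained from Grothendieck's open mapping theorem.

Later proofs of related results, by Soloviev [S4, §§5–6] and Smirnov [Sm, §2], follow the same scheme. Elementary decompositions are known for the larger spaces with upper index $\beta>0$, where one multiplies by an entire cutoff function [S1, §4], [S4, §4]. That method needs $S^\beta_{1-\beta}\ne\{0\}$, which fails for $\beta=0$.

**What is new** is that the decomposition is given by a formula:
$$
f=Tf+(f-Tf),\qquad Tf(z)=\int_U f(t)\prod_{j=1}^d k(t_j-z_j)\,dt,
$$
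where $k$ is a damped Dirichlet kernel. Both terms depend linearly on $f$, so the estimates that prove the decomposition also prove continuity. The proof uses no $\bar\partial$-equation, plurisubharmonic function, $L^2$-norm or open mapping theorem. It also uses no earlier result about spaces over cones.

**Borrowed ideas.** The plan of decomposing test functions and then gluing two functionals is Soloviev's. The dilation argument of Lemma 3 is standard and appears in [S4, proof of Theorem 1] and [Sm, §2]. Damped sinc kernels, and contour-integral estimates of their truncation error, are familiar in sampling theory; see [GRS], [SS], [TSM]. Lemma 1 is a continuous analogue of those estimates.

## 3. Proof

The letter $C$ denotes positive constants that may change from line to line. They may depend on the fixed data (the dimension, the weight, the cones and the parameters of the spaces) and on their subscripts. They never depend on $f,g,z,r$ or $\varepsilon$.

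### 3.1. The kernel

Rescaling and iterating (1) gives, for every $A>0$,
$$
(1+s)^N\,w\!\left(\frac{s}{H^NA}\right)\le C_{N,A}\,w(s/A).\tag{2}
$$
In particular, $w$ grows faster than every power. Hence $S^0_w(K)\subset S^0(K)$ continuously, which proves the "only if" part of the theorem.

We need two more facts about $w$. First,
$$
w(s)\le Ce^{Cs}.\tag{3}
$$
Second, there are $A>0$ and an entire function $\omega$ on $\mathbb C$ with
$$
\omega(0)=1,\qquad |\omega(x+iy)|\le \frac{Ce^{|y|}}{w(|x|/A)}.\tag{4}
$$

For $w(s)=\exp(s^{1/\alpha})$, (3) is obvious. For (4), take the classical product
$$
\omega(z)=\prod_{n\ge1}\frac{\sin\lambda_nz}{\lambda_nz},\qquad \lambda_n=cn^{-\alpha},\quad \sum_n\lambda_n=1.
$$
We have $|\sin\zeta/\zeta|\le e^{|\operatorname{Im}\zeta|}\min(1,1/|\zeta|)$, and $\lambda_n|x|\ge e$ for $\lfloor(c|x|/e)^{1/\alpha}\rfloor$ values of $n$. So (4) holds with $A=e/c$. For a general weight, (3) and (4) are derived from $S^0_w\neq\{0\}$ in Section 4.

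By (2), after enlarging $A$ we may insert a factor $(1+|x|)^{-2}$ on the right of (4). Fix this $A$ and this $\omega$. Given $B>0$, put
$$
L=B+2,\qquad M=B+3,\qquad k(\zeta)=\omega(\zeta)\,\frac{\sin L\zeta}{\pi\zeta}.
$$
Then $k$ is entire, and $|k(x+iy)|\le Ce^{M|y|}(1+|x|)^{-2}/w(|x|/A)$. Consequently, for $z=x+iy\in\mathbb C$ and $r\ge0$,
$$
\int_{\mathbb R}(1+|t-x|)^N|k(t-z)|\,dt\le C_Ne^{M|y|},\qquad
\int_{|t-x|>r}|k(t-z)|\,dt\le \frac{Ce^{M|y|}}{w(r/A)}.\tag{5}
$$

The key point is that $k$ almost reproduces a function that is controlled only on a vertical strip.

**Lemma 1.** *Let $z=x+iy\in\mathbb C$ and $r\ge1$. Let $g$ be entire, with $|g(\zeta)|\le e^{B|\operatorname{Im}\zeta|}$ whenever $|\operatorname{Re}\zeta-x|\le r$. Then*
$$
\left|g(z)-\int_{x-r}^{x+r}g(t)\,k(t-z)\,dt\right|\le\frac{Ce^{M|y|}}{w(r/A)}.
$$

*Proof.* By continuity we may assume $y\ne0$. Consider the half-strips and functions
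$$
\Pi_\pm=\{\zeta:\ |\operatorname{Re}\zeta-x|\le r,\ \pm\operatorname{Im}\zeta\ge0\},\qquad
F_\pm(\zeta)=g(\zeta)\,\omega(\zeta-z)\,\frac{e^{\pm iL(\zeta-z)}}{2\pi i\,(\zeta-z)}.
$$
On $\Pi_\pm$ we have $|e^{\pm iL(\zeta-z)}|\le e^{L|y|-L|\operatorname{Im}\zeta|}$. So (4) and the choice of $L$ give
$$
|F_\pm(\zeta)|\le\frac{C\,e^{M|y|}\,e^{-|\operatorname{Im}\zeta|}}{|\zeta-z|\;w(|\operatorname{Re}\zeta-x|/A)}\qquad(\zeta\in\Pi_\pm).\tag{6}
$$
This decay allows us to apply the residue theorem to each half-strip. The point $z$ lies in exactly one of them, so with positively oriented boundaries
$$
g(z)=\int_{\partial\Pi_+}F_+\,d\zeta+\int_{\partial\Pi_-}F_-\,d\zeta.
$$
The segment $[x-r,x+r]$ is traversed once in each direction and contributes
$$
\int_{x-r}^{x+r}(F_+-F_-)\,dt=\int_{x-r}^{x+r}g(t)\,k(t-z)\,dt.
$$
On the four vertical rays, $|\zeta-z|\ge|\operatorname{Re}\zeta-x|=r\ge1$. By (6), each ray contributes at most $Ce^{M|y|}/w(r/A)$. ∎

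### 3.2. The decomposition

**Proposition 2.** *Let $V\Subset U$ be open cones and let $B>0$. Put*
$$
Tf(z)=\int_Uf(t)\prod_{j=1}^dk(t_j-z_j)\,dt.
$$
*Then, for some $A',B'>0$, the linear maps*
$$
T:E(U,B)\to E(\mathbb R^d,dM),\qquad \mathrm{id}-T:E(U,B)\to E_w(V,A',B')
$$
*are continuous.*

*Proof.* **Step 1: the bound for $Tf$.** For $t\in U$ we have $|f(t)|\le\|f\|_{U,B,N}(1+|t|)^{-N}$. The integral converges locally uniformly in $z$, so $Tf$ is entire. Since $1+|x|\le(1+|t|)\prod_j(1+|t_j-x_j|)$, the first bound in (5) gives
$$
(1+|x|)^N|Tf(z)|\le C_N\|f\|_{U,B,N}\,e^{dM|y|}.\tag{7}
$$
This is the first assertion.

**Step 2: $f-Tf$ is small deep inside $U$.** Removing the origin from $U$ changes nothing, so assume $0\notin U$. Let
$$
r=r(x)=\operatorname{dist}(x,\mathbb R^d\setminus U)<\infty.
$$
We claim that if $\|f\|_{U,B,0}\le1$, then
$$
w(r/A)\,|f(z)-Tf(z)|\le Ce^{B\delta_U(x)+(B+dM)|y|}.\tag{8}
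$$
For $r<1$ this follows from the bound on $f$ and from (7) with $N=0$.

Let $r\ge1$, and put $I_j=[x_j-r,x_j+r]$. The cube $Q=I_1\times\dots\times I_d$ lies in $\overline U$, so $|f(\zeta)|\le e^{B|\operatorname{Im}\zeta|}$ whenever $\operatorname{Re}\zeta\in Q$. We replace evaluation by integration, one variable at a time. Set $J_0=f(z)$ and, for $1\le m\le d$,
$$
J_m=\int_{I_1\times\dots\times I_m}f(t_1,\dots,t_m,z_{m+1},\dots,z_d)\prod_{j\le m}k(t_j-z_j)\,dt_1\cdots dt_m.
$$
For fixed $t_j\in I_j$ ($j<m$), Lemma 1 applies at the point $z_m$ to
$$
g(\zeta)=e^{-B|y|}f(t_1,\dots,t_{m-1},\zeta,z_{m+1},\dots,z_d).
$$
Integrating its conclusion against $\prod_{j<m}|k(t_j-z_j)|$ and using (5), we get
$$
|J_m-J_{m-1}|\le Ce^{(B+mM)|y|}/w(r/A).
$$
Finally, $Tf(z)-J_d$ is the part of the integral $Tf(z)$ taken over $U\setminus Q$. There $|f(t)|\le1$, and $|t_j-x_j|>r$ for some $j$. So (5) gives
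$$
|Tf(z)-J_d|\le Ce^{dM|y|}/w(r/A).
$$
Adding these $d+1$ estimates proves (8).

**Step 3: passing to $V$.** The function $r(x)+\delta_V(x)$ is continuous and positively homogeneous of degree one. It is positive for $x\ne0$, because $V\Subset U$. Hence $\max\{r(x),\delta_V(x)\}\ge\gamma|x|$ for some $\gamma>0$. Since $w\ge1$ is nondecreasing, (3) gives
$$
w(\gamma|x|/A)\le w(r/A)\,w(\delta_V(x)/A)\le C\,w(r/A)\,e^{C\delta_V(x)}.
$$
Combine this with (8) and the inequality $\delta_U\le\delta_V$. For $A'=A/\gamma$ and a sufficiently large $B'$, we obtain
$$
\|f-Tf\|^w_{V,A',B'}\le C\|f\|_{U,B,0}.
$$
This is the second assertion. ∎

### 3.3. Gluing

Assume that the restriction of $v$ to $S^0_w$ has a continuous extension $u$ to $S^0_w(K)$.

**Lemma 3.** *The functionals $u$ and $v$ agree on $S^0\cap S^0_w(K)$.*

*Proof.* Let $f\in E(\mathbb R^d,B)\cap E_w(U,A',B)$, where $U\Supset K$. Put $\Omega(z)=\prod_j\omega(z_j)$ and $f_\varepsilon(z)=\Omega(\varepsilon z)f(z)$ for $0<\varepsilon\le1$. By (4), $|\Omega(z)|\le Ce^{d|y|}/w(|x|/A)$. Hence $f_\varepsilon\in S^0_w$, and $u(f_\varepsilon)=v(f_\varepsilon)$.

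We also have $|\Omega(z)-1|\le C(|x|+|y|)e^{d|y|}$. For $|x|+|y|\le1$ this holds because $\Omega(0)=1$, and elsewhere it follows from the bound on $\Omega$. Therefore
$$
|f_\varepsilon(z)-f(z)|\le C\varepsilon\,(1+|x|)\,e^{(d+1)|y|}\,|f(z)|.
$$
So, as $\varepsilon\to0$, we have $f_\varepsilon\to f$ in $E(\mathbb R^d,B+d+1)$ and, by (2), in $E_w(U,HA',B+d+1)$. Thus $u(f)=v(f)$. ∎

*End of the proof of the Theorem.* For every open cone $U\Supset K$ there is an open cone $V$ with $K\Subset V\Subset U$. Proposition 2 therefore gives $S^0(K)=S^0+S^0_w(K)$. By Lemma 3, the formula
$$
\hat v(f_1+f_2)=v(f_1)+u(f_2),\qquad f_1\in S^0,\quad f_2\in S^0_w(K),
$$
unambiguously defines a linear extension of $v$ to $S^0(K)$. On each space $E(U,B)$ with $U\Supset K$, it is given by
$$
\hat v(f)=v(Tf)+u(f-Tf),
$$
which is continuous by Proposition 2. Hence $\hat v$ is continuous on $S^0(K)$, and $v$ is carried by $K$. ∎

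The proof for $S^0_\alpha$ is now complete.

## 4. General weights and the spaces $S^0_a$

It remains to check (3) and (4) for an arbitrary weight with $S^0_w\ne\{0\}$.

**Proof of (4).** Take a nonzero $\varphi\in E_w(\mathbb R^d,A_0,B_0)$ and a point $p\in\mathbb R^d$ with $\varphi(p)\ne0$. With $e_1$ the first basis vector, put
$$
\omega(\zeta)=\varphi(p+\zeta e_1/B_0)/\varphi(p).
$$
For real $x$ outside a bounded interval, $|p+xe_1/B_0|\ge|x|/(2B_0)$. So (4) holds with $A=2A_0B_0$.

**Proof of (3).** Let $r>0$. The function $\omega(\zeta)e^{\zeta^2/r}$ tends to zero at infinity in the strip $|\operatorname{Re}\zeta|\le r$. By the maximum principle and (4),
$$
1=|\omega(0)|\le\frac{C}{w(r/A)}\,\sup_{y\in\mathbb R}e^{|y|+r-y^2/r}=\frac{Ce^{5r/4}}{w(r/A)}.
$$
This is (3), and the Theorem is proved in full.

**The spaces $S^0_a$.** In [S3, §6], the spaces $S^0_a(K)$ are the spaces $S^0_w(K)$ with $w(s)=\sup_\nu s^\nu/a_\nu$. The hypotheses there include $a_0=1$, $a_{\nu+1}\le Ch^\nu a_\nu$ and $S^0_a\ne\{0\}$. We may assume $h\ge1$.

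This $w$ is nondecreasing and at least $1$. It is finite, since otherwise every element of $S^0_a$ would be an entire function with compact support on $\mathbb R^d$, hence zero. Finally,
$$
s^{\nu+1}/a_\nu\le C(hs)^{\nu+1}/a_{\nu+1}
$$
gives $s\,w(s)\le Cw(hs)$, and therefore (1). So $w$ is a weight, and the Theorem contains [S3, Theorem 3].

## References

[GRS] R. Gervais, Q. I. Rahman and G. Schmeisser, *A bandlimited function simulating a duration-limited one*, in: Anniversary Volume on Approximation Theory and Functional Analysis, Birkhäuser, Basel, 1984.

[SS] G. Schmeisser and F. Stenger, *Sinc approximation with a Gaussian multiplier*, Sampl. Theory Signal Image Process. **6** (2007), 199–221.

[Sm] A. G. Smirnov, *On localization properties of Fourier transforms of hyperfunctions*, arXiv:0811.1342.

[S1] M. A. Soloviev, *Towards a generalized distribution formalism for gauge quantum fields*, Lett. Math. Phys. **33** (1995), 49–59; arXiv:hep-th/9403083.

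[S3] M. A. Soloviev, *Two classes of generalized functions used in nonlocal field theory*, Teoret. Mat. Fiz. **143** (2005), no. 2, 195–210; arXiv:math-ph/0605065.

[S4] M. A. Soloviev, *Decomposition theorems and kernel theorems for a class of functional spaces*, Izv. Math. **70** (2006), 1051–1076; arXiv:0708.0806.

[TSM] K. Tanaka, M. Sugihara and K. Murota, *Complex-analytic approach to the sinc-Gauss sampling formula*, Japan J. Indust. Appl. Math. **25** (2008), 209–231.
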